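\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\mathrm{C}^*}

\title[Transpositions and topological full groups]{Transpositions and the $\mathrm C^*$-algebra generated by a topological full group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an ample groupoid $G$ with compact unit space and no orbit of fewer than three points, K.~A.~Brix and E.~Scarparo proved that the closed span of the elements $1-1_U$, with $U$ in the topological full group $[[G]]$, is hereditary in $\Cs(G)$, and that $[[G]]$ generates $\Cs(G)$ exactly when $\Cs(G)$ has no tracial state. We give a simpler proof. It derives both assertions from one algebraic fact, obtained by letting transpositions act on the source fibres of $G$.

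As a by-product, the transpositions alone generate the same $\Cs$-algebra as $[[G]]$.
\end{abstract}

\maketitle

\section{Introduction}

Topological full groups were first studied for Cantor minimal systems (\cite{GPS}), and H.~Matui carried them over to \'etale groupoids in~\cite{Matui}. We use the version due to V.~Nekrashevych (\cite{Nek}): if $G$ is an ample groupoid with compact unit space, then $[[G]]$ is the group of compact open bisections whose source and range are all of $G^{(0)}$. The indicator function $\pi(U):=1_U$ of such a bisection is a unitary in the full groupoid $\Cs$-algebra, and these unitaries generate a $\Cs$-subalgebra $\Cs_\pi([[G]])\subset\Cs(G)$.

The purpose of this note is to give a short, self-contained proof of the following theorem of K.~A.~Brix and E.~Scarparo (\cite[Theorems~4.3 and~4.6]{BS}).

\begin{theorem*}[Theorems~\ref{hereditary} and~\ref{generation}]
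Suppose that $G$ is an ample groupoid, that $G^{(0)}$ is compact, and that no orbit has fewer than three points. Then:
\begin{enumerate}
\item[(i)] the closure of $I:=\Span\{1-1_U\mid U\in[[G]]\}$ in $\Cs(G)$ is a hereditary $\Cs$-subalgebra;
\item[(ii)] $\Cs_\pi([[G]])=\Cs(G)$ if and only if there is no tracial state on $\Cs(G)$.
\end{enumerate}
\end{theorem*}

Special cases had been obtained by E.~Scarparo for Cantor minimal systems (\cite[Theorem~3.7]{Scarparo}), and by U.~Haagerup and K.~Olesen for Thompson's group $V$ in the Cuntz algebra $\mathcal O_2$ (\cite[Proposition~5.3]{HO}).

The only proof of the general case that we know is the original one. There, (i) rests on an eight-term identity involving three disjoint clopen sets and on two auxiliary spanning sets for $I$ (\cite[Lemmas~4.1 and~4.2]{BS}). These handle $C(G^{(0)})$, and a second argument passes to $\Cs(G)$. For (ii), one also shows that $[[G]]$ covers $G$, so that $[[G]]$-invariant measures are $G$-invariant (\cite[Section~3]{BS}).

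We replace all of these steps with one statement (Proposition~\ref{key}):
\begin{quote}
\emph{If two locally constant, compactly supported functions $a$ and $b$ on $G$ sum to zero on every source fibre, then $ab^*\in I$.}
\end{quote}
It holds because, near any unit, $a$ and $b$ are left multiples of \emph{the same} element $d$, which satisfies $dd^*=1-1_\tau$ for a transposition $\tau$. Assertion (i) is the case $a=(1-1_U)f$, $b=1-1_V$. The invariant measure needed for (ii) comes from the case $a=b=1_{s(S)}-1_S$, with $S$ a bisection. The argument also shows that the transpositions generate $\Cs_\pi([[G]])$ (Corollary~\ref{symmetric}).

Several ingredients have appeared before. For actions of $\mathbb Z$, the identity $dd^*=1-1_\tau$ is used in the proof of~\cite[Theorem~3.7]{Scarparo}, where telescoping sums do the work of our Lemma~\ref{fibre}. That lemma is a fibrewise, single-generator relative of~\cite[Lemma~4.2]{BS}, and its proof adapts the familiar argument that symmetric groups are primitive. Sums over fibres were used in~\cite[Section~4]{ACGKY} to constrain the linear span of $\pi([[G]])$. In the proof of (ii), the extension of a character to a state and the use of the Koopman representation follow~\cite{BS}.

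Section~\ref{pre} fixes notation and recalls standard facts. Section~\ref{fibres} contains the lemma on source fibres, and in Section~\ref{reps} we deduce the theorem.

\section{Preliminaries}\label{pre}

Everything in this section is standard. General references are~\cite{Sims} for groupoids and~\cite{Murphy} for $\Cs$-algebras.

\subsection{Ample groupoids}

Throughout, $G$ is an \emph{ample} groupoid (locally compact, Hausdorff and \'etale, with totally disconnected unit space), and $X:=G^{(0)}$ is compact. For $x\in X$, the \emph{source fibre} is $G_x:=s^{-1}(x)$ and the \emph{orbit} is $G(x):=r(G_x)$. The set $\mathcal C$ of compact open bisections is a basis for the topology of $G$.

The algebra $\Cs(G)$ is the enveloping $\Cs$-algebra of the convolution algebra $C_c(G)$. Restriction of functions extends to a conditional expectation $E\colon\Cs(G)\to C(X)$. For $S,T\in\mathcal C$ we have $1_S1_T=1_{ST}$ and $1_S^*=1_{S^{-1}}$. The span $A(G)$ of the functions $1_S$ consists of the locally constant, compactly supported functions on $G$, and it is a dense $*$-subalgebra of $\Cs(G)$ with unit $1=1_X$.

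If $W\subset X$ is clopen and $f\in A(G)$, then $f1_W$ equals $f$ on $s^{-1}(W)$ and vanishes elsewhere. Hence, for $f,f'\in A(G)$ and $x\in X$,
\begin{equation}\label{local}
f|_{G_x}=f'|_{G_x}\quad\Longrightarrow\quad f1_W=f'1_W\ \text{ for all clopen } W\subset X\setminus K,
\end{equation}
where $K:=s(\operatorname{supp}(f-f'))$ is a compact set not containing $x$.

A regular Borel probability measure $\mu$ on $X$ is \emph{invariant} if $\mu(s(S))=\mu(r(S))$ for all $S\in\mathcal C$.

\begin{proposition}\label{trace}
There is a tracial state on $\Cs(G)$ if and only if there is an invariant probability measure on $X$.
\end{proposition}

\begin{proof}
Since $1_S^*1_S=1_{s(S)}$ and $1_S1_S^*=1_{r(S)}$, a tracial state restricts to an invariant measure. Conversely, if $\mu$ is invariant, then the state $t(a):=\int E(a)\,d\mu$ is tracial, because
\[
t(1_S1_T)=\mu(r(S\cap T^{-1}))=\mu(s(S\cap T^{-1}))=t(1_T1_S)\qquad(S,T\in\mathcal C).\qedhere
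\]
\end{proof}

An invariant measure $\mu$ also gives the \emph{Koopman representation} of $C_c(G)$ on $L^2(X,\mu)$,
\[
(\rho_\mu(f)\xi)(x):=\sum_{r(g)=x}f(g)\,\xi(s(g)).
\]
(For $f$ supported in $S\in\mathcal C$, this is a multiplication operator times the partial isometry induced by the measure-preserving map $r\circ(s|_S)^{-1}$, and such $f$ span $C_c(G)$.) It extends to $\Cs(G)$, and the constant function $\xi_0\equiv1$ satisfies
\begin{equation}\label{koopman}
\rho_\mu(1_S)\xi_0=1_{r(S)}\qquad(S\in\mathcal C).
\end{equation}

\subsection{Topological full groups}

The group $[[G]]$ consists of those $U\in\mathcal C$ with $s(U)=r(U)=X$. Each $S\in\mathcal C$ with $s(S)\cap r(S)=\emptyset$ determines a \emph{transposition}
\[
\tau_S:=S\cup S^{-1}\cup\bigl(X\setminus(s(S)\cup r(S))\bigr)\in[[G]].
\]
For arbitrary $S\in\mathcal C$, put $d_S:=1_{s(S)}-1_S$. Then $d_S1_W=d_{SW}$ for every clopen $W\subset X$, and
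\begin{equation}\label{square}
d_Sd_S^*=1_{s(S)}+1_{r(S)}-1_S-1_{S^{-1}}=1-1_{\tau_S}\qquad\text{if } s(S)\cap r(S)=\emptyset.
\end{equation}

\subsection{Unitary representations}

Let $\pi(U):=1_U$ for $U\in[[G]]$, and set
\[
P:=\Span\pi([[G]]),\qquad I:=\Span\{1-1_U\mid U\in[[G]]\},\qquad B:=\overline{I}\subset\Cs(G).
\]
The space $I$ is self-adjoint, and $1_V(1-1_U)=(1-1_{VU})-(1-1_V)$. So $I$ is an ideal of the $*$-algebra $P=\C1+I$, and $B$ is a closed ideal of $\Cs_\pi([[G]])=\C1+B$. Recall that a $\Cs$-subalgebra $D$ of a $\Cs$-algebra $A$ is hereditary if and only if $DAD\subset D$ (\cite[Theorem~3.2.2]{Murphy}).

\section{Transpositions acting on source fibres}\label{fibres}

The group $[[G]]$ permutes each fibre $G_x$: we let $U\cdot g:=ug$, where $u$ is the element of $U$ with $s(u)=r(g)$. Left multiplication by $1_U$ implements this action, that is,
\begin{equation}\label{action}
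(1_Uf)(U\cdot g)=f(g)\qquad(f\in A(G),\ g\in G).
\end{equation}
We write $\delta_g$ for the indicator function of $\{g\}$. The next lemma is the only step that needs a third point in the orbit.

\begin{lemma}\label{fibre}
Suppose that $|G(x)|\geq3$, and let $g_1,g_2\in G_x$ have different ranges. Then every finitely supported function on $G_x$ with sum zero belongs to
\[
M:=\Span\{\delta_{U\cdot g_1}-\delta_{U\cdot g_2}\mid U\in[[G]]\}.
\]
\end{lemma}

\begin{proof}
Write $g\sim h$ if $\delta_g-\delta_h\in M$. This is a $[[G]]$-invariant equivalence relation on $G_x$, and we must show that it has only one class. For $g,h,k\in G_x$,
\begin{equation}\label{move}
g\sim h\ \text{ and }\ r(g),r(h),r(k)\text{ distinct}\quad\Longrightarrow\quad g\sim k.
\end{equation}
Indeed, if $S\in\mathcal C$ is a small enough neighbourhood of $kh^{-1}$, then $s(S)$ and $r(S)$ are disjoint and miss $r(g)$, so $\tau_S$ fixes $g$ and sends $h$ to $k$.

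Choose $g_3\in G_x$ with $r(g_3)\notin\{r(g_1),r(g_2)\}$. Since $g_1\sim g_2$, \eqref{move} shows that $g_1,g_2,g_3$ lie in one class. The range of any $k\in G_x$ differs from the ranges of at least two of these three, so $k$ lies in that class by~\eqref{move}.
\end{proof}

\section{Representations of topological full groups}\label{reps}

Let
\[
N:=\Bigl\{f\in A(G)\Bigm|\sum_{g\in G_x}f(g)=0\text{ for all }x\in X\Bigr\}.
\]
It contains $d_S$ for every $S\in\mathcal C$. By~\eqref{action}, it also contains $(1-1_U)f$ for all $U\in[[G]]$ and $f\in A(G)$.

\begin{proposition}\label{key}
If every orbit of $G$ has at least three points, then $ab^*\in I$ for all $a,b\in N$.
\end{proposition}

\begin{proof}
Fix $x\in X$. Choose $g\in G_x$ with $r(g)\neq x$, and $S\in\mathcal C$ containing $g$ with $s(S)\cap r(S)=\emptyset$. The restriction of $1_Ud_S$ to $G_x$ is $\delta_{U\cdot x}-\delta_{U\cdot g}$. So, by Lemma~\ref{fibre}, there are $p,q\in P$ such that $a=pd_S$ and $b=qd_S$ on $G_x$. By~\eqref{local}, $x$ has a neighbourhood $W_x$ such that $a1_W=pd_{SW}$ and $b1_W=qd_{SW}$ for every clopen $W\subset W_x$. For such $W$, \eqref{square} gives
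\[
a1_Wb^*=p\,d_{SW}d_{SW}^*\,q^*=p\,(1-1_{\tau_{SW}})\,q^*\in I.
\]
Now partition $X$ into finitely many clopen sets $W$, each contained in some $W_x$, and add.
\end{proof}

\begin{theorem}\label{hereditary}
If every orbit of $G$ has at least three points, then $B$ is a hereditary $\Cs$-subalgebra of $\Cs(G)$.
\end{theorem}

\begin{proof}
For $U,V\in[[G]]$ and $f\in A(G)$, Proposition~\ref{key} gives $(1-1_U)f(1-1_V)^*\in I$. Taking linear combinations and limits, we get $B\,\Cs(G)B\subset B$.
\end{proof}

The same proof works in $\Cs_r(G)$, since Proposition~\ref{key} is a statement about $A(G)$. Orbits with two points cannot be allowed in general; see~\cite[Example~4.5]{BS}.

\begin{example}
Let $G$ be the full equivalence relation on $n\geq3$ points, so that $A(G)=M_n(\C)$ and $\pi([[G]])$ is the group of permutation matrices. Then $N=eM_n(\C)$, where $e$ is the projection onto the vectors with sum zero. Here Proposition~\ref{key} is the classical fact that the differences of permutation matrices span the corner $eM_n(\C)e$ of matrices with zero row and column sums.
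\end{example}

\begin{theorem}\label{generation}
If every orbit of $G$ has at least three points, then $\Cs_\pi([[G]])=\Cs(G)$ if and only if there is no tracial state on $\Cs(G)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{trace}, it suffices to show that $\Cs_\pi([[G]])\neq\Cs(G)$ exactly when $X$ carries an invariant probability measure.

Suppose that $\Cs_\pi([[G]])\neq\Cs(G)$. Then $1\notin B$, because $B$ is hereditary. The character of $\C1+B$ with kernel $B$ therefore extends to a state $\varphi$ on $\Cs(G)$. For every $S\in\mathcal C$, the Cauchy--Schwarz inequality and Proposition~\ref{key} give
\[
|\varphi(d_S)|^2\leq\varphi(d_Sd_S^*)=0,
\]
that is, $\varphi(1_S)=\varphi(1_{s(S)})$. Applying this to $S^{-1}$ and taking complex conjugates yields $\varphi(1_S)=\varphi(1_{r(S)})$. Thus $\varphi|_{C(X)}$ defines an invariant probability measure.

Conversely, let $\mu$ be an invariant probability measure. By~\eqref{koopman}, each $\rho_\mu(1_U)$ with $U\in[[G]]$ fixes $\xi_0$, so $\rho_\mu(a)\xi_0$ is constant for all $a\in\Cs_\pi([[G]])$. The sets $s(S)$ with $S\in\mathcal C$ and $s(S)\cap r(S)=\emptyset$ form an open cover of the compact space $X$, so one of them has positive measure. Its measure is at most $1/2$, by invariance. Hence $\rho_\mu(1_{s(S)})\xi_0=1_{s(S)}$ is not constant in $L^2(X,\mu)$, and $1_{s(S)}\notin\Cs_\pi([[G]])$.
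\end{proof}

\begin{remark}
Two more equivalent conditions are listed in~\cite[Theorem~4.6]{BS}: that $\Cs_\pi([[G]])$ has no character, and that $\pi$ does not weakly contain the trivial representation (i.e., no character sends every $1_U$ to $1$). The proof above covers these too. If $\Cs(G)$ has no tracial state, then $\Cs_\pi([[G]])=\Cs(G)$ has no character. If it has one, then $a\mapsto\langle\rho_\mu(a)\xi_0,\xi_0\rangle$ is a character of $\Cs_\pi([[G]])$ sending every $1_U$ to $1$.
\end{remark}

Finally, let $\mathsf S(G)\leq[[G]]$ be the subgroup generated by the transpositions (cf.~\cite{Nek}), and let $\Cs_\pi(\mathsf S(G))$ be the $\Cs$-algebra generated by its image. For Cantor minimal systems, an analogue of the next result for the commutator subgroup is~\cite[Theorem~3.5]{Scarparo}.

\begin{corollary}\label{symmetric}
If every orbit of $G$ has at least three points, then $\Cs_\pi(\mathsf S(G))=\Cs_\pi([[G]])$.
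\end{corollary}

\begin{proof}
The proof of Lemma~\ref{fibre} uses only transpositions, so it remains valid with $\mathsf S(G)$ in place of $[[G]]$. In the proof of Proposition~\ref{key} we may then take $p,q\in\Span\pi(\mathsf S(G))$, which shows that $ab^*\in\Cs_\pi(\mathsf S(G))$ for all $a,b\in N$. Since $I\subset N$, the unital $\Cs$-algebra $\Cs_\pi(\mathsf S(G))$ contains $bb^*$ for every $b\in B$. These elements span $B$, so it contains $\C1+B=\Cs_\pi([[G]])$.
\end{proof}

\end{document}
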